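\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teor}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nada}[theorem]{}
\newtheorem{notandrem}[theorem]{Notation and Remarks}

\theoremstyle{remark}
\newtheorem*{weakremark}{Remark}

\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\O{{\mathcal O}}
\def\bs{{\backslash}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\vol}{vol}

\title[The middle degree Hodge spectrum by even and odd functions]
{Boundary volume, length spectra and the middle degree Hodge spectrum:
A proof by even and odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Gordon and Rossetti showed that, in dimension $2m$, the Hodge spectrum on
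$m$-forms detects neither the boundary of a compact Riemannian manifold nor
the length of its shortest closed geodesic, and that it does not detect
orbifold singularities. We derive these theorems, for every $m$, from the
splitting of a function into even and odd parts and the identity
$\binom{2m-1}{m}=\binom{2m-1}{m-1}$. The proof uses no Hodge duality and no
trace formula, and its only analytic tool is Fourier series.
\end{abstract}

How much does one need to know in order to see that the Hodge Laplacian can
overlook a boundary? For a compact Riemannian manifold $M$, write
$\spec_p(M)$ for the eigenvalues, with multiplicity, of $\Delta=dd^*+d^*d$ on
$p$-forms. If $M$ has a boundary we impose absolute boundary conditions. Two
manifolds with the same $\spec_p$ are called $p$-isospectral.

The answer we offer is already visible for surfaces. A flat Klein bottle is the
quotient of a torus by an involution that preserves $dx$ and negates $dy$. A
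$1$-form on it is therefore $f\,dx+g\,dy$, with $f$ even and $g$ odd under the
involution. Such a pair is the same thing as one arbitrary function $f+g$ on
the torus, and so the involution drops out of the spectrum. A cylinder behaves
in the same way, with cosines and sines as the even and odd functions.

In each dimension $2m$, this observation gives a single $m$-isospectral family
containing:

\begin{itemize}
\item two flat cylinders whose boundary volumes have an arbitrarily large
ratio;
\item two closed flat manifolds, one with twice the injectivity radius of the
other.
\end{itemize}

We thus obtain the main theorem of C.~Gordon and J.~P.~Rossetti \cite{GR1}.

\begin{teor}
Let $m\geq 1$. For compact Riemannian manifolds $M$ of dimension $2m$, none of
the following is determined by $\spec_m(M)$:
\begin{itemize}
\item[(i)] whether $\partial M$ is empty, or its volume when it is not;
\item[(ii)] the length of the shortest closed geodesic, the geodesic length
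spectrum, or the injectivity radius, even when $M$ is closed.
\end{itemize}
\end{teor}

Their theorem on orbifolds comes out of the same count, in the following form.

\begin{teor}
For every $m\geq1$ and every odd $r<2m$, there is a $2m$-dimensional Riemannian
orbifold, with singular set of codimension $r$, that is $m$-isospectral to a
closed manifold.
\end{teor}

We know of two earlier routes to these results. Both show that the invariant
and anti-invariant eigenforms of an involution are equally numerous.

The first is that of \cite{GR1}. The Hodge $*$ operator commutes with $\Delta$
and anticommutes with an orientation reversing isometric involution, so passing
to the quotient halves every multiplicity in the middle degree. Manifolds with
boundary are reached by identifying their absolute spectrum with the invariant
spectrum of the double, a standard fact that is used there without proof.

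The second is the multiplicity formula of R.~Miatello and Rossetti \cite{MR1}
for closed flat manifolds. It averages, over the holonomy group, traces on
$p$-forms against exponential sums on the dual lattice, and in the cases of
interest the traces vanish at zeros of Krawtchouk polynomials. This formula gave
the first examples for (ii) in \cite{MR2}, and it is applied to orbifolds in
\cite{GGMRSS}.

In the proof below no two spaces of eigenforms have to be matched and no trace
is computed. We add the dimensions of the even and the odd eigenfunctions,
without needing to know either one. The boundary condition is checked directly,
and all even dimensions are treated at once. What we give up is the generality
of the method of \cite{GR1}, which also produces spherical and hyperbolic
examples. The two theorems do not require these, and we do not reprove them.

Let us also say what is borrowed. The cylinders and Klein bottles are those of
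\cite[2.5--2.7]{GR1}, and the orbifolds are those of \cite[3.2(i)]{GR1}. The
closest precedent for our argument is the discussion of the pillow in
\cite[3.1]{GR1}. There, $1$-forms on a torus are studied through the parity of
their coefficients, and the case $m=1$ of Theorem~\ref{count} below is noted as
a consequence of the halving theorem. (The assertion about the pillow itself was
corrected in \cite{GR2}, and we do not use it.) Our binomial identity is the
simplest of the Krawtchouk zeros. The contribution of this note is the
observation that the parity count alone proves both theorems. No result of the
papers cited is used in the proofs.

\section{Method for computing the middle degree spectrum}

\begin{definition}
Along the boundary of a Riemannian manifold, let $\omega^N$ denote the normal
part of a form $\omega$, that is, the part containing the conormal as a factor.
The {\it absolute} boundary conditions are $\omega^N=0$ and $(d\omega)^N=0$. The
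multiplicity of $\lambda$ in $\spec_p$ is the dimension of the space of smooth
$p$-forms that satisfy these conditions and $\Delta\omega=\lambda\omega$.
\end{definition}

\begin{notandrem}\label{notation}
Let $n=2m$, choose $a_1,\dots,a_n>0$, and form the flat torus
$$T=(\R/2a_1\Z)\times\dots\times(\R/2a_n\Z).$$
Write $E_\lambda$ for the finite-dimensional space of functions on $T$ with
$\Delta f=\lambda f$.

(i) An $m$-form is a sum $\sum_I f_I\,dx_I$ over the $m$-element subsets $I$ of
$\{1,\dots,n\}$. In Euclidean coordinates $\Delta$ acts on each coefficient
$f_I$ separately, as $-\sum_i\partial_i^2$.

(ii) Let $\sigma_j$ be the reflection $x_j\mapsto -x_j$ of $T$. The {\it
cylinder} $C_j$ is the half $0\leq x_j\leq a_j$ of $T$. Its boundary consists of
the two tori $x_j=0$ and $x_j=a_j$, which $\sigma_j$ fixes pointwise.

(iii) For $k\neq j$, let $\kappa_{jk}$ be $\sigma_j$ followed by the shift
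$x_k\mapsto x_k+a_k$. This isometric involution has no fixed point, so
$K_{jk}=\langle\kappa_{jk}\rangle\bs T$ is a closed flat manifold. It is a Klein
bottle if $m=1$, and the product of a Klein bottle and a torus otherwise.
\end{notandrem}

\begin{theorem}\label{count}
If $M$ is any of the manifolds $C_j$ or $K_{jk}$, then each $\lambda$ has
multiplicity $\binom{2m-1}{m}\dim E_\lambda$ in $\spec_m(M)$. In particular,
these manifolds are all $m$-isospectral.
\end{theorem}

\begin{proof}
Put $\tau=\sigma_j$ if $M=C_j$, and $\tau=\kappa_{jk}$ if $M=K_{jk}$. Split
$E_\lambda=E^+\oplus E^-$ into the functions that are even and odd under $\tau$.
We claim that the $\lambda$-eigenspace of $M$ consists of the forms
$\sum f_I\,dx_I$ with
\begin{equation}\label{parity}
f_I\in E^+\ \text{ for } j\notin I,\qquad f_I\in E^-\ \text{ for } j\in I .
\end{equation}
Granting this, the multiplicity is
\begin{equation}\label{sum}
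\binom{2m-1}{m}\dim E^+ +\binom{2m-1}{m-1}\dim E^-
=\binom{2m-1}{m}\dim E_\lambda .
\end{equation}

For $K_{jk}$ the claim is immediate. Its forms are the $\tau$-invariant forms on
$T$, and $\tau$ changes the sign of $dx_I$ exactly when $j\in I$.

For $C_j$, the condition $\omega^N=0$ says that $f_I$ vanishes on the boundary
for $j\in I$. The tangential derivatives of these $f_I$ then vanish there too,
so $(d\omega)^N=\sum_{j\notin I}\partial_jf_I\,dx_j\wedge dx_I$. The absolute
conditions are thus Dirichlet conditions on $f_I$ for $j\in I$, and Neumann
conditions for $j\notin I$. Elements of $E^-$ satisfy the former and elements of
$E^+$ the latter, and each is determined by its restriction to $C_j$.
Conversely, expand a Dirichlet or Neumann $\lambda$-eigenfunction in a Fourier
series in the variables other than $x_j$. The coefficient $c(x_j)$ of a mode of
eigenvalue $\mu$ solves $-c''=(\lambda-\mu)c$ on $[0,a_j]$ with the same
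boundary condition. Hence $c=0$ for $\mu>\lambda$, and each of the finitely many
other coefficients is a multiple of $\sin(q\pi x_j/a_j)$, respectively
$\cos(q\pi x_j/a_j)$, for some integer $q$. So the eigenfunction extends to an
element of $E^-$, respectively $E^+$.
\end{proof}

\begin{remark}
For $p$-forms the same proof gives the multiplicity
$$\binom{n-1}{p}\dim E^+ +\binom{n-1}{p-1}\dim E^- .$$
The two weights agree only for $p=m$. Their difference is the factor that
multiplies $\vol(\partial M)$ in the heat expansion, whose vanishing in the
middle degree is pointed out in the introduction of \cite{GR1}.
\end{remark}

\section{Examples of manifolds with the same middle degree spectrum}

Take $a_1=a$, where $0<a\leq\frac12$, and $a_2=\dots=a_n=1$. By
Theorem~\ref{count}, the four manifolds $C_1$, $C_2$, $K_{12}$ and $K_{21}$ have
the same $m$-spectrum. It remains to measure them.

\begin{nada}{\bf Cylinders with different boundary volume.}
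We have
$$\vol(\partial C_1)=2^n,\qquad \vol(\partial C_2)=2^na,$$
while $K_{12}$ and $K_{21}$ have no boundary. This proves part (i) of the first
theorem.
\end{nada}

\begin{nada}\label{klein}{\bf Klein bottles with different shortest geodesics.}
Consider the nontrivial deck transformations of $\R^n\to K_{jk}$. Those that are
translations move every point by at least $2a$. The others change $x_k$ by an
odd multiple of $a_k$, and so move every point by at least $a_k$. The $x_1$-axis
and the $x_k$-axis project to closed geodesics with periods $2a$ and $a_k$. The
shortest closed geodesic therefore has length $\ell=\min(2a,a_k)$, that is,
$$\ell(K_{12})=2a,\qquad \ell(K_{21})=a .$$
In particular, $a$ belongs to one length spectrum and not to the other.

The exponential map at any point is the covering projection, centered at a lift
of that point. By the bounds above it is injective on the open ball of radius
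$\ell/2$. At a point of a shortest closed geodesic it is injective on no larger
ball. The injectivity radii are thus $a$ and $a/2$, and part (ii) is proved.
\end{nada}

The last example is not needed for the theorem. It shows that the count does not
depend on a reversal of orientation, whereas the closed examples of \cite{GR1}
are all non-orientable. Its isospectrality can also be read from the formula of
\cite{MR1}.

\begin{nada}{\bf An orientable pair in dimension four.}
Let $\zeta=e^{2\pi i/3}$. On the torus
$(\C/\Z[\zeta])\times(\R/\Z)\times(\R/3\Z)$, the orientation preserving
isometries
$$(z,x,y)\mapsto(\zeta z,x+\tfrac13,y),\qquad
(z,x,y)\mapsto(\zeta z,x,y+1)$$
each generate a free action of order three. Either one multiplies
$$dz\wedge d\bar z,\ \ dx\wedge dy;\qquad dz\wedge dx,\ \ dz\wedge dy;\qquad
d\bar z\wedge dx,\ \ d\bar z\wedge dy$$
by $1$, $\zeta$ and $\zeta^2$, respectively. Split the complex
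$\lambda$-eigenfunctions of the torus into the three eigenspaces of the
isometry. Each eigenspace supplies exactly two of the six coefficients of an
invariant $2$-form. So on both quotients the $2$-spectrum is the $0$-spectrum of
the torus taken twice. Arguing as in \ref{klein}, we find that their shortest
closed geodesics have lengths $\frac13$ and $1$.
\end{nada}

\section{Examples of orbifolds with the middle degree spectrum of a manifold}

Return to the torus $T$ of \ref{notation}. For odd $r<2m$, put
$\tau_r=\sigma_1\cdots\sigma_r$ and $\O_r=\langle\tau_r\rangle\bs T$. The
singular set of this orbifold is the image of the fixed set of $\tau_r$, which
consists of $2^r$ tori of codimension $r$. By definition, $\spec_m(\O_r)$ is the
spectrum of $\Delta$ on the $\tau_r$-invariant $m$-forms on $T$. The second
theorem of the introduction follows from the next statement.

\begin{theorem}
Each orbifold $\O_r$ is $m$-isospectral to the closed manifolds $K_{jk}$.
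\end{theorem}

\begin{proof}
Split $E_\lambda=E^+\oplus E^-$ under $\tau_r$. As in \eqref{parity}, an
invariant $\lambda$-eigenform is given by a choice of $f_I\in E^+$ for each $I$
that meets $\{1,\dots,r\}$ in an even number of elements, and of $f_I\in E^-$
for each other $I$. Since $r$ is odd, an $m$-element set and its complement are
of opposite kinds. Each kind therefore has
$\frac12\binom{2m}{m}=\binom{2m-1}{m}$ members, and the multiplicity is again
\eqref{sum}.
\end{proof}

\begin{weakremark}
The case $r=1$, where the count is just \eqref{sum}, already gives a singular
orbifold that is $m$-isospectral to a closed manifold in every even dimension.
Complements of index sets, which are what remains of the Hodge $*$ operator of
\cite{GR1}, serve only to count subsets when $r>1$.
\end{weakremark}

\end{document}
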